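\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{\bf On the ACC for lengths of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the ACC conjecture for lengths of extremal rays in dimension three. The main step is to construct a polarization of bounded degree when the length is bounded from below.
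\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Following a question of Shokurov, Fujino and Ishitsuka studied in \cite{FI} the set of values taken by the length of the extremal ray of a singular Fano variety of Picard number one. We begin with the definition.

\begin{definition}
Let $n$ be a positive integer and let $I\subseteq[0,1]$. We denote by $\F_n(I)$ the set of lc pairs $(X,\Delta)$ such that $X$ is a $\qq$-factorial complex projective variety of dimension $n$ and Picard number one, the nonzero coefficients of $\Delta$ lie in $I$, and $-(K_X+\Delta)$ is ample. The length of such a pair is
\[
l(X,\Delta):=\min\left\{-(K_X+\Delta)\cdot C \:|\: C\subset X \text{ is a curve}\right\},
\]
and we put $\LL_n(I):=\{l(X,\Delta)\:|\:(X,\Delta)\in\F_n(I)\}$. When there is no boundary we write $\F_n$, $l(X)$ and $\LL_n$.
\end{definition}

By the cone theorem, lengths are at most $2n$. They do not form a finite set: $\pp(1,1,1,m)$ has length $1+3/m$ and $\pp(1,1,m,m)$ has length $2+2/m$. In both examples the limit is approached from above, and this is expected to be always the case. See Conjecture 1.3 in \cite{FI}, and \cite{Mayanskiy} for the formulation with a boundary.

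\begin{conjecture}\label{conj}
The set $\LL_n$ satisfies the ACC. More generally, so does $\LL_n(I)$ whenever $I$ satisfies the DCC.
\end{conjecture}

Fujino and Ishitsuka proved the conjecture for toric varieties. Mayanskiy \cite{Mayanskiy} proved it for surfaces by bounding the Picard number of the minimal resolution. In this paper we settle the case of dimension three.

\begin{theorem}\label{acc}
If $I\subseteq[0,1]$ satisfies the DCC, then $\LL_3(I)$ satisfies the ACC. In particular $\LL_3$ satisfies the ACC.
\end{theorem}

Note that the singularities need be neither isolated nor klt, and that no bound on the volume is imposed. We do not prove Conjecture \ref{conj} in dimension four or higher.

The corresponding statement for the Fano index is a theorem of Hacon, M$^{\text{c}}$Kernan and Xu \cite{HMX}. The length is the index multiplied by the smallest degree of a curve with respect to the ample generator of the Picard group. This integer is unbounded, see Example \ref{weights}, so their theorem does not apply directly. Our main result shows that a lower bound on the length forces the existence of a polarization of bounded degree.

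\begin{theorem}\label{main}
For every $\epsilon>0$ there is a number $M$ with the following property. If $X\in\F_3$ and $l(X)\geq\epsilon$, then there is an integral Weil divisor $H$ on $X$ such that
\begin{enumerate}
\item $H\equiv -bK_X$ with $0<b\leq M$,
\item $H\cdot C$ and $H^2\cdot W$ are integers for every curve $C$ and every prime divisor $W$ on $X$,
\item $H$ is Cartier if $X$ is klt or if $(-K_X)^3>M$.
\end{enumerate}
\end{theorem}

The proof goes as follows. We extract divisors of small log discrepancy and run a minimal model program, which ends with a Mori fiber space whose general fiber is bounded. The total space need not be bounded, and we have no control on the singularities of the special fibers. For this reason we construct $H$ as a topological class. Using Dirichlet's theorem, we choose a bounded multiple of $-K_X$ whose degrees on a few curves are very close to integers. We then show that the rounded degrees come from a class in $H^2(\,\cdot\,,\zz)$ of every fiber, and that these classes glue. When the base is a point, the same approximation is carried out on a single divisor.

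We rely on the ACC theorems of \cite{HMX} and on Birkar's boundedness theorems \cite{BAB}, \cite{Pol}. As in \cite{Mayanskiy}, one step is a bound for the Picard number of a minimal resolution. Here we need it for all surfaces of bounded degree in $X$, which need be neither Fano nor lc.

\section{Preliminaries}

We work over $\mathbb{C}$. A subset of $\rr$ satisfies the ACC (resp.\ DCC) if it contains no infinite strictly increasing (resp.\ decreasing) sequence. A pair is $\delta$-lc if all its log discrepancies are at least $\delta$. For singularities of pairs and the negativity lemma see \cite{KM}, and for the MMP for lc threefolds see \cite{Shokurov}.

We use two facts from Theorems 1.1 and 8.1 in \cite{Fujino}. A negative extremal ray of a projective lc pair $(Y,\Theta)$ is spanned by a curve $C$ with $-(K_Y+\Theta)\cdot C\leq 2\dim Y$. If $X$ is an lc Fano variety, then $H^i(X,\oo_X)=0$ for $i>0$, so that $\mathrm{Pic}(X)=H^2(X,\zz)$.

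The Fano index of a pair with $-(K_X+\Delta)$ ample is the largest $r$ such that $-(K_X+\Delta)\sim_\rr rH$ with $H$ Cartier. The next statement is contained in Theorem 1.1 and Corollary 1.10 in \cite{HMX}.

\begin{theorem}[Hacon, M$^{\text{c}}$Kernan and Xu]\label{HMX}
Fix $n$ and a DCC set $I\subseteq[0,1]$. The following sets satisfy the ACC:
\begin{enumerate}
\item the log canonical thresholds of prime $\qq$-Cartier divisors on lc varieties of dimension $n$,
\item the Fano indices of projective lc pairs $(X,\Delta)$ of dimension $n$ with coefficients in $I$ and $-(K_X+\Delta)$ ample.
\end{enumerate}
\end{theorem}

For the following, see Theorem 1.1 in \cite{BAB} and the general form of Theorem 1.1 in \cite{Pol}, which is proved in Section 4 of that paper.

\begin{theorem}[Birkar]\label{Birkar}
Fix $n$ and $\delta>0$.
\begin{enumerate}
\item The $\delta$-lc Fano varieties of dimension $n$ form a bounded family.
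\item Let $Y$ be a $\delta$-lc projective variety of dimension $n$, and let $N$ be a nef and big $\qq$-divisor with $N-K_Y$ pseudo-effective. Suppose that $N$ is the sum of a pseudo-effective integral divisor and a divisor whose nonzero coefficients are at least one. Then $|mN|$ is birational for some $m$ depending only on $n$ and $\delta$.
\end{enumerate}
\end{theorem}

We also need a special case of the non-negativity of the complexity, see \cite{BMSZ}.

\begin{theorem}\label{complexity}
Let $(Z,B_Z)$ be an lc pair, where $Z$ is a $\qq$-factorial projective surface of Picard number one and $K_Z+B_Z\equiv0$. Then the sum of the coefficients of $B_Z$ is at most three.
\end{theorem}

The next lemma collects the properties of the different that we use. They follow from the classification of plt surface germs and from inversion of adjunction, applied to one branch at a time. See Chapters 3 and 4 in \cite{Kollar}.

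\begin{lemma}\label{different}
Let $V$ be a reduced divisor on a $\qq$-factorial normal threefold $X$, and let $W^\nu$ be the normalization of a component of $V$. Write $(K_X+V)|_{W^\nu}=K_{W^\nu}+\Theta$, where $\Theta\geq 0$ is the different. The coefficient in $\Theta$ of a curve with image $\Gamma\subset X$ is at least $1$ if $V$ is singular along $\Gamma$, at least $1/2$ if $X$ is singular along $\Gamma$, and zero if neither is.
\end{lemma}

Let $S$ be a smooth projective surface with a nef and big class $D$. By the Hodge index theorem,
\[
\|x\|^2:=2\frac{(x\cdot D)^2}{D^2}-x^2
\]
defines a Euclidean norm on $N^1(S)_\rr$, and $|x\cdot y|\leq\|x\|\,\|y\|$.

We end with some topology. Cohomology is taken with integer coefficients unless a sheaf is indicated. If a surjective morphism $p:V'\to V$ of projective algebraic sets is an isomorphism outside a closed subset $\Sigma\subset V$, there is an exact sequence
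\begin{equation}\label{MV}
H^1(p^{-1}\Sigma)\to H^2(V)\to H^2(V')\oplus H^2(\Sigma)\to H^2(p^{-1}\Sigma).
\end{equation}
A proper surjection with connected fibers is injective on $H^1$. If $\dim V\leq1$, a class in $H^2(V)$ is the same thing as an integer degree on each curve of $V$, and the vanishing of $H^1(V)$ passes to closed algebraic subsets.

\begin{lemma}\label{descent}
Let $X$ be an lc Fano variety, and let $\pi:\tilde X\to X$ be a birational morphism from a normal projective variety, with exceptional locus $T$. Let $f:\tilde X\to Z$ be a morphism onto a projective variety of positive dimension. Suppose that, outside a finite subset of $Z$, the fibers of $f$ and of $f|_T$ are nonempty and connected and have $H^1=0$. Let $\sigma\in H^0(Z,R^2f_*\zz)$ and $\ell\in H^2(\pi(T))$ have the same image in $H^0(Z,R^2(f|_T)_*\zz)$. Then there is a Cartier divisor $H$ on $X$ whose class induces $\sigma$ and $\ell$.
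\end{lemma}

\begin{proof}
Let $V$ be either $\tilde X$ or $T$, and let $g=f|_V$. The map $\zz\to g_*\zz$ is injective, and its cokernel and $R^1g_*\zz$ have finite support. The Leray spectral sequence therefore gives an exact sequence
\[
H^2(Z)\to H^2(V)\to H^0(Z,R^2g_*\zz)\to H^3(Z),
\]
compatible with restriction from $\tilde X$ to $T$. The restriction of $\sigma$ to $T$ comes from $\pi^*\ell$, so $\sigma$ maps to zero in $H^3(Z)$ and lifts to some $\alpha\in H^2(\tilde X)$. After adding a class from $H^2(Z)$, we have $\alpha|_T=\pi^*\ell$. By \eqref{MV}, the pair $(\alpha,\ell)$ comes from $H^2(X)=\mathrm{Pic}(X)$.
\end{proof}

\section{Polarizations of bounded degree}

This section contains the proof of Theorem \ref{main}. We fix $0<\epsilon\leq1$ and $X\in\F_3$ with $l(X)\geq\epsilon$. We write $D:=-K_X$, and we use the same letter for its pullback by any morphism to $X$. A quantity is \emph{bounded} if it is bounded in terms of $\epsilon$ alone, and the same convention applies to the constants in $O(\cdot)$.

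Fix an integer $t\geq6/\epsilon$. By Theorem \ref{HMX}, there is a rational number
\[
0<\delta\leq\frac1{4t}
\]
such that no prime $\qq$-Cartier divisor on an lc threefold has log canonical threshold in $[1-\delta,1)$.

The first lemma is the usual consequence of the bound on extremal rays, with the hypothesis on $l(X)$ in place of a bound on the Cartier index. Compare with Lemma 4.4 in \cite{BZ}.

\begin{lemma}\label{nef}
Let $(Y,\Theta)$ be a projective lc pair of dimension at most three with a morphism to $X$. If $K_Y+\Theta$ is nef over $X$, then $K_Y+\Theta+tD$ is nef.
\end{lemma}

\begin{proof}
Every $(K_Y+\Theta)$-negative extremal ray contains a curve $C$ with $(K_Y+\Theta)\cdot C\geq-6$. This curve is not contracted in $X$, so $tD\cdot C\geq6$. We conclude by the cone theorem.
\end{proof}

If $X$ is $\delta$-lc, a bounded multiple of $D$ is Cartier by Theorem \ref{Birkar}, and Theorem \ref{main} holds. From now on we assume that $X$ is not $\delta$-lc.

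Take a log resolution of $X$, give coefficient $1-\delta$ to every exceptional divisor, and run the MMP over $X$. We obtain a $\qq$-factorial $\delta$-lc threefold $Y\to X$. Let $E=\sum E_j$ be its reduced exceptional divisor. By the negativity lemma,
\[
K_Y+B=-D,\qquad B=\sum(1-a_j)E_j,\qquad 0\leq a_j\leq\delta.
\]
As $X$ is $\qq$-factorial, $Y\setminus E$ is an open subset of $X$. In particular $E\neq0$.

Choose a general $G\sim_\qq D$ with $(Y,G)$ $\delta$-lc. Since $K_Y+G\equiv-B$ is not pseudo-effective, a $(K_Y+G)$-MMP ends with a Mori fiber space $Y'\to Z$, where $Y'$ is $\delta$-lc. Let $E'$, $B'$ and $G'$ be the pushforwards of $E$, $B$ and $G$. Then $-K_{Y'}\equiv B'+G'$, and $B'$ is ample over $Z$. On a common resolution, the pullback of $G'$ is the sum of $G$ and an effective divisor exceptional over $Y'$, because $G$ is nef.

\begin{lemma}\label{setup}
With the notation above,
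\begin{enumerate}
\item $D^3$ is bounded away from zero,
\item $Y'\setminus E'\to X$ is an open immersion,
\item $-(K_{Y'}+E')$ is ample over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{nef}, applied to a minimal model of $Y$ over $X$, shows that $K_Y+tD=(t-1)D-B$ is pseudo-effective. Hence so is $2tD-E$. Write
\[
4tD=\big(-4tK_Y-(4t+1)E\big)+\Big(E+4t\sum a_jE_j\Big).
\]
The second summand lies between $E$ and $2E$, so the first one is pseudo-effective, and it is integral. Moreover $4tD-K_Y=(4t+1)D+B$ is big. Theorem \ref{Birkar} now gives (1).

The transform of $B$ is positive on every ray contracted by the MMP. Therefore its support contains the flipped curves after a flip, and the image of the exceptional divisor after a divisorial contraction. This proves (2).

By \cite{MM}, a general point of $Y'$ lies on a curve $C$ contracted in $Z$ with $-K_{Y'}\cdot C\leq6$. Its transform in $X$ is a curve, so $G'\cdot C\geq\epsilon$. Also $E'\cdot C\leq 2B'\cdot C\leq12$. Thus
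\[
(K_{Y'}+E')\cdot C=-G'\cdot C+(E'-B')\cdot C\leq-\epsilon+12\delta<0,
\]
which is (3).
\end{proof}

We now come to the approximation on surfaces. It is important that the constants do not depend on $c$.

\begin{proposition}\label{approx}
Let $V$ and $V'$ be nonzero reduced divisors on $X$ without common components, such that $D^2\cdot(V+V')$ is bounded. Let $\Gamma_1,\dots,\Gamma_k$ be the curves in $V\cap V'$. Then $k$ and the degrees $D\cdot\Gamma_j$ are bounded, and $D^2\cdot W$ is bounded away from zero for every component $W$ of $V$.

Moreover there are a positive integer $N$ and a number $\eta_0>0$, depending only on these bounds and on $\epsilon$, with the following property. Let $c>0$ and $0<\eta<\eta_0$, and suppose that each $cD\cdot\Gamma_j$ is within $\eta$ of a multiple of $N$. Then there is $\alpha\in H^2(V)$ such that:
\begin{enumerate}
\item $|\alpha\cdot C-cD\cdot C|\leq O(\eta)\,D\cdot C$ for every curve $C\subset V$;
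\item if $S$ is the minimal resolution of the normalization of a component of $V$, and $\QQ$ is the set of curves on $S$ lying over $V'$, then the curves in $\QQ$ have bounded norm, $\alpha|_S$ is an integral combination of them, and $\|\alpha|_S-cD\|=O(\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: numerical bounds.} We have $V+V'\equiv\lambda D$, where $\lambda$ is bounded by Lemma \ref{setup}(1). Fix $S$ as in (2), and call a curve on $S$ exceptional if it is contracted in $X$. Adjunction gives $K_S+B_S\equiv(\lambda-1)D$, and $B_S\geq0$ because the resolution is minimal. By Lemma \ref{different}, the non-exceptional components of $B_S$ have coefficient at least $1/2$, and those curves which map onto a curve in $V'$ or in $\Sing V$ have coefficient at least one. There is such a curve, as $V'$ is ample.

By Lemma \ref{nef}, $P:=K_S+tD$ is nef, and
\begin{equation}\label{PB}
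P+B_S\equiv\mu D,\qquad \mu:=\lambda-1+t.
\end{equation}
Thus $\epsilon\leq B_S\cdot D\leq\mu D^2$ on $S$. This bounds $D^2$ away from zero, and so bounds the number of components of $V$. It also bounds the number and the degrees of the non-exceptional components of $B_S$. The first assertions follow.

By \eqref{PB}, the non-negative numbers $P\cdot D$, $P^2$ and $P\cdot B_S$ are bounded. Hence $\|K_S\|$ is bounded. If a curve $Q$ has coefficient $b_Q\geq1/3$ in $B_S$, then $D\cdot Q$ and $P\cdot Q$ are bounded. Since $Q^2\geq-2-K_S\cdot Q\geq -2-P\cdot Q$, so is $\|Q\|$. If $Q$ is exceptional and $e:=K_S\cdot Q>0$, then $B_S\cdot Q=-e$ and $Q^2\geq-2-e$, so $b_Q\geq1/3$. The remaining exceptional curves have $Q^2=-2$. Therefore all exceptional curves and all components of $B_S$ have bounded norm.

Next we bound $p_g=h^0(S,K_S)$. Assume $p_g\geq 2$ and let $A$ be the moving part of $|K_S|$, so that $A\cdot D$ is bounded. If $|A|$ is composed with a pencil, then $A\cdot D\geq(p_g-1)\epsilon$. Otherwise $p_g-2\leq A^2\leq(A\cdot D)^2/D^2$. By Noether's formula,
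\[
\rho(S)\leq h^{1,1}(S)=10-8q(S)+10p_g-K_S^2
\]
is bounded. So the number of exceptional curves is bounded, and the same holds for the cardinality of $\QQ$.

The union of the curves in $\QQ$ supports the pullback of $V'$, which is numerically a positive multiple of $D$. Hence it is connected, and $D$ lies in the span of $\QQ$. If $Q$ is exceptional and meets another curve $Q'$, then $B_S\cdot Q\leq0$ gives $b_Q|Q^2|\geq b_{Q'}$. Starting from the non-exceptional members of $\QQ$, we deduce that $b_Q$ is bounded away from zero for all $Q\in\QQ$.

\emph{Step 2: rounding.} By Step 1, there are only finitely many possibilities for the intersection matrix $J$ of $\QQ$. For each of them, fix an integral basis of the kernel and a linear right inverse $J^+$ of $J$, defined over $\qq$ on the image of $J$.

Let $\ell_j$ be the multiple of $N$ closest to $cD\cdot\Gamma_j$. Define vectors $u$ and $w$ indexed by $\QQ$ as follows. Put $u_Q=cD\cdot Q$. Put $w_Q=\deg(Q/\Gamma_j)\,\ell_j$ if $Q$ maps onto $\Gamma_j$, and $w_Q=0$ if $Q$ is exceptional. Then $w-u=O(\eta)$.

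The vector $u$ lies in the image of $J$, that is, it is orthogonal to the kernel. Since $w$ is integral, the same is true for $w$ if $\eta$ is small. Set
\[
\alpha_S:=\sum_{Q\in\QQ}(J^+w)_Q\,Q.
\]
Given any bounded positive integer $N_1$, we can choose $N$ so that all these coefficients are multiples of $N_1$. The intersection form on the span of $\QQ$ is non-degenerate, because this span contains $D$. Hence
\[
\beta:=\alpha_S-cD\equiv\sum_{Q\in\QQ}\big(J^+(w-u)\big)_Q\,Q,
\]
and the coefficients on the right are $O(\eta)$. In particular $\|\beta\|=O(\eta)$.

We claim that
\begin{equation}\label{error}
|\beta\cdot C|\leq O(\eta)\,D\cdot C\quad\text{for every curve }C\subset S.
\end{equation}
If $C$ is exceptional, then either $C\in\QQ$ or $C$ is disjoint from all the curves in $\QQ$, and in both cases $\beta\cdot C=0$. If $C$ is a non-exceptional component of $B_S$, then $\|C\|$ is bounded and $D\cdot C\geq\epsilon$. For any other curve, the lower bound on the $b_Q$ gives $|\beta\cdot C|\leq O(\eta)B_S\cdot C$, and $B_S\cdot C\leq\mu D\cdot C$ by \eqref{PB}.

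\emph{Step 3: gluing.} Let $\Gamma$ be a curve in $\Sing V$, and let $Q$ be a curve on one of the surfaces $S$ which maps onto $\Gamma$. It is a component of $B_S$, so $D\cdot Q$ and $\deg(Q/\Gamma)$ are bounded. Take $N_1$ divisible by all possible values of $\deg(Q/\Gamma)$. Then $\alpha_S\cdot Q/\deg(Q/\Gamma)$ is an integer within $O(\eta)$ of $cD\cdot\Gamma$. For small $\eta$ it is independent of $S$ and $Q$.

These integers define a class in $H^2(\Sing V)$. Applying \eqref{MV} to $\bigsqcup S\to V$, we find $\alpha\in H^2(V)$ which restricts to $\alpha_S$ on each $S$. Finally (1) follows from \eqref{error}.
\end{proof}

We treat the three possible dimensions of $Z$ separately. Each time, $\eta$ is a small number depending only on $\epsilon$. We will use Dirichlet's theorem in this form: given boundedly many real numbers $x_j$, there is a bounded positive integer $c$ such that every $cx_j$ is within $\eta$ of a multiple of $N$.

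\begin{proposition}\label{point}
If $Z$ is a point, then $D^3$ is bounded and there is a Weil divisor $H$ satisfying (1) and (2) of Theorem \ref{main}. If $X$ is klt, then $H$ is Cartier.
\end{proposition}

\begin{proof}
By Theorem \ref{Birkar}, $Y'$ belongs to a bounded family. The divisor $E'$ has bounded degree, since $E'\leq2B'$ and $B'+G'\equiv-K_{Y'}$. Let $U$ be the complement of an ample divisor of bounded degree containing $E'\cup\Sing Y'$. Choose a resolution $\phi:Y_0\to Y'$, which is an isomorphism over $U$, such that $V_0:=Y_0\setminus U=\sum S_j$ has simple normal crossings and $(Y_0,V_0)$ belongs to a bounded family. There is a very ample divisor $L$ on $Y_0$, with $L^3$ bounded, such that
\[
L+\phi^*K_{Y'},\qquad L-V_0,\qquad L\pm S_j,\qquad L-K_{Y_0}-S_j
\]
are ample.

By Lemma \ref{setup}(2), $U$ is an affine open subset of $X$, so $V:=X\setminus U$ is a reduced divisor. Resolve $Y_0\dashrightarrow X$ by a sequence of blow-ups $g:\hat X\to Y_0$ with smooth connected centers lying over $V_0$. Let $\pi:\hat X\to X$ be the resulting morphism, and put $\hat V:=g^{-1}(V_0)=\pi^{-1}(V)$.

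On $\hat X$ the divisors $D$ and $g^*L$ are nef, and $g^*L-D$ is pseudo-effective. Hence
\[
D^3\leq D^2\cdot g^*L\leq D\cdot(g^*L)^2\leq L^3.
\]
Let $V'\subset X$ be the transform of a general member of $|L|$. Every component of $V$ appears in $g^*V_0$, so $D^2\cdot(V+V')\leq2L^3$. Since $D$ is numerically a positive multiple of $V$, we can write
\[
D\equiv g^*D_0-R_D,\qquad D_0=\sum d_jS_j,
\]
where $d_j\geq0$ and $R_D$ is effective and $g$-exceptional. The $d_j$ are bounded because $D_0\cdot L^2\leq L^3$.

Choose a bounded positive integer $c$ which satisfies the hypothesis of Proposition \ref{approx} and for which each $cd_j$ is within $\eta$ of an integer $n_j$. Let $\alpha\in H^2(V)$ be the class given by that proposition, and put $A:=\sum n_jS_j$. We can write
\begin{equation}\label{down}
\pi^*\alpha=g^*\alpha_0+R|_{\hat V}
\end{equation}
with $\alpha_0\in H^2(V_0)$ and $R$ an integral $g$-exceptional divisor. Indeed, the exceptional divisor of the last blow-up is a projective bundle contained in $\hat V$. After adding an integer multiple of this divisor, the restriction of $\pi^*\alpha$ to it is pulled back from the center. The class then descends by \eqref{MV}, and we continue by induction.

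We claim that $\alpha_0$ and $A$ have the same degree on every curve in $V_0$. By Proposition \ref{approx}(1), there is $\eta'=O(\eta)$ such that
\[
|(R+cR_D)\cdot C|\leq-\eta'R_D\cdot C
\]
for all curves $C$ contracted by $g$. By the negativity lemma,
\[
-\eta'R_D\leq R+cR_D\leq\eta'R_D.
\]
Let $S$ be one of the $S_j$, let $C\subset S$ be a general member of any very ample linear system on $S$, and let $\hat C$ be its strict transform. Then
\[
|(\alpha_0-cD_0)\cdot C|\leq|(\pi^*\alpha-cD)\cdot\hat C|+|(R+cR_D)\cdot\hat C|\leq\eta'(D+R_D)\cdot\hat C=\eta'D_0\cdot C.
\]
So $x:=(\alpha_0-A)|_S$ satisfies $|x\cdot C|\leq\eta''L\cdot C$ for some $\eta''=O(\eta)$.

The class $x$ is the class of an integral divisor. To see this, note that the strict transform of $S$ maps either birationally onto a component of $V$, or to a curve or a point of $V$. In each case the pullback of $\alpha$ to a resolution is a divisor class, and we use \eqref{down}.

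Write $L_S=L|_S$. For small $\eta$, we get that $x\cdot L_S=0$ and that $\eta''L_S+x$ is pseudo-effective. Every curve $C\subset S$ has $C^2\geq-2-K_S\cdot C\geq-3L_S\cdot C$. Consequently every pseudo-effective class $y$ on $S$ satisfies $y^2\geq-3(y\cdot L_S)^2$. Taking $y=\eta''L_S+x$, we find $x^2\geq-O(\eta^2)$. Since $x^2$ is an integer, the Hodge index theorem gives $x\equiv0$. This proves the claim.

Thus the integral divisor $\hat H:=g^*A+R$ has the same degree as $\pi^*\alpha$ on every curve in $\hat V$. In particular it is numerically trivial over $X$. By the negativity lemma, $\hat H=\pi^*H$, where $H:=\pi_*\hat H$.

If $C\subset V$ is a curve, then $H\cdot C=\alpha\cdot C$ is an integer, and it follows that $H\equiv(c+O(\eta))D$. For the other curves, and for the numbers $H^2\cdot W$, integrality is seen by taking strict transforms on $\hat X$. Finally, if $X$ is klt, then it is the outcome of an MMP over $X$ for a klt pair on $\hat X$. The divisor $\hat H$ is trivial on each contracted ray, so it remains Cartier at each step.
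\end{proof}

\begin{proposition}\label{curve}
If $Z$ is a curve, then there is a Cartier divisor $H\equiv bD$ with $b$ positive and bounded.
\end{proposition}

\begin{proof}
Let $\tilde X$ be the normalization of the graph of $X\dashrightarrow Z$, with projections $\pi:\tilde X\to X$ and $f:\tilde X\to Z$. Let $T$ be the exceptional locus of $\pi$. The map $\pi$ is finite on each fiber $\tilde X_z$, so $V_z:=\pi(\tilde X_z)$ is a divisor, which we take reduced. Every curve contracted by $\pi$ dominates $Z$. Hence
\[
V_z\cap V_{z'}=\pi(T)=:\Gamma_1\cup\dots\cup\Gamma_k\qquad\text{for all }z\neq z'.
\]
If $F$ is a general fiber of $Y'\to Z$, then $D^2\cdot f^*z\leq(-K_F)^2$, and this is bounded by Theorem \ref{Birkar}.

So Proposition \ref{approx} applies to every $V_z$, with the same curves $\Gamma_j$. Choose a bounded positive integer $c$ satisfying its hypothesis. We obtain classes in $H^2(V_z)$ for all $z\in Z$, and we denote by $\alpha_z\in H^2(\tilde X_z)$ their pullbacks. Each of these classes has degree $\ell_j$ on $\Gamma_j$, where $\ell_j$ is the integer closest to $cD\cdot\Gamma_j$. The $\ell_j$ define a class $\ell\in H^2(\pi(T))$.

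Let us describe the fiber over a general point $z$. The surface $\tilde X_z$ is the normalization of $V_z$, and it is birational to the klt del Pezzo surface $F$. So its minimal resolution $S_z$ is rational, and $H^1(\tilde X_z)=0$. The curve $T_z:=T\cap\tilde X_z$ supports an ample divisor, so it is connected.

Put $E_F=E'|_F$. By Lemma \ref{setup}(3), $H^0(F,K_F+E_F)=0$. Since $H^1(F,\oo_F)=0$, duality gives $H^1(E_F,\oo_{E_F})=0$, and so $H^1(E_F)=0$. Take a common resolution of $F$ and $\tilde X_z$ which is an isomorphism outside $E_F\cup\Sing F$; it exists by Lemma \ref{setup}(2). The singularities of $F$ are rational, so the preimage of $E_F\cup\Sing F$ has $H^1=0$. This preimage contains the preimage of $T_z$ and all the curves contracted in $\tilde X_z$. Therefore $H^1(T_z)=0$ and, by \eqref{MV}, the map $H^2(\tilde X_z)\to H^2(S_z)$ is injective.

We claim that the $\alpha_z$ form a section of $R^2f_*\zz$. Fix any $z_0\in Z$, and extend $\alpha_{z_0}$ to the preimage of a small disc. Let $z\neq z_0$ be a point of this disc; we may assume that it is general in the sense above. We must show that $x:=(\alpha_{z_0}-\alpha_z)|_{S_z}$ vanishes.

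Write $f^*z_0=\sum m_WW$. The sum of the $m_W$ is bounded, because each $D^2\cdot W$ is bounded away from zero. The fiber $\tilde X_z$ is homologous to $f^*z_0$ over the disc. So, for $\gamma:=\alpha_{z_0}-cD$, Proposition \ref{approx}(2) gives
\[
\gamma\cdot D\cdot\tilde X_z=\sum m_W\,\gamma\cdot D\cdot W=O(\eta),\qquad
\gamma^2\cdot\tilde X_z=\sum m_W\,\gamma^2\cdot W=O(\eta^2).
\]
All of $H^2(S_z)$ is algebraic, so $\|\gamma|_{S_z}\|=O(\eta)$, and hence $\|x\|=O(\eta)$. As $x$ is integral, for small $\eta$ we have $x^2=0$, and $x\cdot Q=0$ for all the curves $Q\subset S_z$ lying over $T_z$. Their span contains $D$, so $x\cdot D=0$. By the Hodge index theorem $x\equiv0$, and $x=0$ because $S_z$ is rational. This proves the claim.

Lemma \ref{descent} now gives a Cartier divisor $H$ on $X$ with $H\cdot\Gamma_j=\ell_j$. Then $H\equiv(c+O(\eta))D$.
\end{proof}

\begin{proposition}\label{surface}
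If $Z$ is a surface, then there is a Cartier divisor $H\equiv bD$ with $b$ positive and bounded.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a base of Picard number one.} A general fiber $C\cong\pp^1$ of $Y'\to Z$ avoids any given subset of codimension two, so we may regard it as a curve on $Y$. By Lemma \ref{setup}(3), $0<E\cdot C<2$. Hence $C$ meets exactly one component $E_1$ of $E$, at a general point, and $E_1\cdot C=1$. Put $a=a_1$. Then
\[
d:=D\cdot C=1+a\leq2.
\]

Let $Y_1$ be the log canonical model over $X$ of $(Y,B-\frac12E_1)$, which exists by Theorem 1.1 in \cite{Flips}. It is the ample model of $-E_1$ over $X$. So $E_1$ is a divisor on $Y_1$, it is anti-ample over $X$, and it is the whole exceptional locus. Thus $Y_1$ is $\qq$-factorial of Picard number two, and $Y\dashrightarrow Y_1$ is an isomorphism near $C$. As $(Y_1,(1-a)E_1)$ is lc, so is $(Y_1,E_1)$, by the choice of $\delta$.

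By Lemma \ref{nef}, $K_{Y_1}+tD=(t-1)D-(1-a)E_1$ is nef. Hence $D-2aE_1$ is ample if $a>0$, and it is semiample in any case. For general $G_1\sim_\qq D$ and $G_2\sim_\qq D-2aE_1$, the pair
\begin{equation}\label{CY}
\Big(Y_1,\;E_1+\tfrac12G_1+\tfrac12G_2\Big)
\end{equation}
is lc, with log canonical divisor $\qq$-linearly equivalent to zero.

Run the MMP for $K_{Y_1}+G_1\equiv-(1-a)E_1$. After finitely many flips, which do not affect $C$, we reach an extremal contraction $Y_2\to Z_2$ which is not small. Let $E_2$ be the transform of $E_1$. Let $A$ be the transform on $Y_2$ of the pullback of a general hyperplane section of $Z$, so that $A\cdot C=0$.

Suppose that $Y_2\to Z_2$ contracts a divisor $F$. Then $F\neq E_2$, since $E_2$ is positive on the ray. Pushing forward to $Z_2$ and to $X$, both of Picard number one, we see that $A\equiv xE_2+yF$ with $x,y>0$. This contradicts $A\cdot C=0$.

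So $Y_2\to Z_2$ is a Mori fiber space. Both $A$ and the pullback of an ample divisor from $Z_2$ are effective and not big, and neither is proportional to $E_2$. They therefore span the same boundary ray of the pseudo-effective cone. It follows that $Z_2$ is a surface and that $C$ is a general fiber over it. We rename it $Z$. It is $\qq$-factorial of Picard number one. Since $Y_2\to Z$ is extremal, its fibers are curves and exactly one prime divisor lies over each curve of $Z$. Moreover $E_2\to Z$ is birational and, as in Lemma \ref{setup}(2), $Y_2\setminus E_2$ is an open subset of $X$.

\emph{Step 2: the fibers of the graph.} Let $\tilde X$ be the normalization of the graph of $X\dashrightarrow Z$, with projections $\pi$ and $f$. Again $\pi$ is finite on the fibers of $f$. A two-dimensional component of a fiber would thus be a divisor on $X$, and hence on $Y_2$. So all the fibers are curves. Cutting with a general hyperplane section of $Z$, we get a normal surface with general fiber $\pp^1$. Hence all but finitely many fibers of $f$ have $H^1=0$.

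Fix $z\in Z$, and let $C_1,\dots,C_s$ be the components of its fiber. Over an \'etale neighborhood of $z$ there are effective Cartier divisors $\Sigma_i$, finite over the base, with $\Sigma_i\cdot C_j$ equal to $1$ if $i=j$ and to $0$ otherwise. They are obtained by lifting a local parameter at a general point of $C_i$. A component $C'$ of a nearby fiber is homologous, in a neighborhood of $\tilde X_z$, to
\[
\sum n_i(C')\,C_i,\qquad n_i(C'):=\Sigma_i\cdot C'\geq0.
\]
For the general fiber all the $n_i$ are positive. So every curve contracted by $f$ has degree at most $2$ with respect to $D$, and
\begin{equation}\label{count}
s\leq2/\epsilon,\qquad \sum n_i(C')\leq2/\epsilon.
\end{equation}

We claim that the vectors $(n_i(C'))_i$ span $\qq^s$, as $C'$ ranges over the components of the fibers over any small punctured neighborhood of $z$. Suppose that $\sum m_i\Sigma_i$, with $m_i\in\zz$, has degree zero on all these curves. The generic fiber is $\pp^1$, so this divisor is linearly equivalent to a Cartier divisor $R$ which does not dominate the base. After shrinking, Zariski's lemma gives $R=f^*R_Z$ for a Weil $\qq$-divisor $R_Z$; the pullback makes sense because $f$ is equidimensional. Restrict $R$ to the normalization of a component of $\Sigma_1$ and take the norm. This shows that $R_Z$ is $\qq$-Cartier. Thus $m_i=R\cdot C_i=0$ for all $i$, and the claim follows.

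\emph{Step 3: the exceptional locus.} Let $T$ be the exceptional locus of $\pi$. It has pure codimension one. We show that $\pi(T)$ contains boundedly many curves, and that all but finitely many fibers of $T\to Z$ are connected.

The only component of $T$ which dominates $Z$ is the transform of $E_2$. Any other component $F$ maps onto a curve $\Lambda\subset Z$, and its fibers over $\Lambda$ map onto the curve $\pi(F)$. The divisor $F$ is exceptional over $Y_2$, and its center lies in $E_2$ and dominates $\Lambda$. So this center is the unique curve $\Lambda'\subset E_2$ which dominates $\Lambda$.

Take a common resolution of $Y_2$ and $\tilde X$, and cut with a general hyperplane section of $Z$. Near a point $z$ where this section meets $\Lambda$, we obtain birational morphisms of normal surfaces $\hat S\to S_2$ and $\hat S\to\tilde S$. Let $p\in S_2$ be the point of $\Lambda'$ over $z$. The fiber of $T$ over $z$ is the image of the fiber of $\hat S\to S_2$ over $p$. Hence it is connected. It has $H^1=0$, being a closed subset of $\tilde X_z$.

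Now push the pair \eqref{CY} forward to $Y_2$, apply adjunction to the normalization of $E_2$, and push forward to $Z$. We get an lc pair $(Z,B_Z)$ with $K_Z+B_Z\sim_\qq0$. If $Y_2$ is singular along $\Lambda'$, the coefficient of $\Lambda$ in $B_Z$ is at least $1/2$ by Lemma \ref{different}. Otherwise $S_2$ is smooth at $p$. The strict transform of $G_1$ on $\hat S$ is numerically equivalent to $D$. So it has degree at least $\epsilon$ on an exceptional curve over $p$ coming from $F$. The transform of $G_1$ on $S_2$ then has multiplicity at least $\epsilon$ at $p$, and the coefficient of $\Lambda$ is at least $\epsilon/2$.

By Theorem \ref{complexity}, there are at most $6/\epsilon$ such curves $\Lambda$. By \eqref{count}, at most $2/\epsilon$ divisors lie over each of them. Therefore the number of curves $\Gamma_1,\dots,\Gamma_k$ in $\pi(T)$ is bounded. It may be zero.

\emph{Step 4: rounding.} Outside a finite subset of $Z$, all the components of $\tilde X_z$ which are not in $T$ have the same degree with respect to $D$. Indeed, over each curve of $Z$ there is exactly one prime divisor not contained in $T$, and the components of its geometric generic fiber are conjugate. Each component which lies in $T$ maps onto some $\Gamma_j$ with bounded degree. Consider the relation
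\[
d=\sum n_i(C)\,D\cdot C_i.
\]
Together with \eqref{count}, it shows that each $D\cdot C_i$ is a rational linear combination of $d,D\cdot\Gamma_1,\dots,D\cdot\Gamma_k$, with bounded numerators and denominators. By the claim in Step 2 and Cramer's rule, the same holds over the finitely many remaining points.

Let $N$ be a bounded common denominator. Choose a bounded positive integer $c$ such that $cd$ and all the $cD\cdot\Gamma_j$ are within $\eta$ of multiples of $N$. For every curve $C'$ contracted by $f$, the number $cD\cdot C'$ is then within $O(\eta)$ of an integer $\sigma(C')$. In the notation of Step 2,
\[
\sigma(C')=\sum n_i(C')\,\sigma(C_i),
\]
since the two sides are integers which differ by $O(\eta)$. So $\sigma$ is a section of $R^2f_*\zz$. For the same reason, it agrees on the fibers of $T\to Z$ with the class $\ell\in H^2(\pi(T))$ whose degree on $\Gamma_j$ is the integer closest to $cD\cdot\Gamma_j$.

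By Lemma \ref{descent}, there is a Cartier divisor $H$ on $X$ with $\pi^*H\cdot C=\sigma(C)$. Then $H\equiv(c+O(\eta))D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already dealt with the case where $X$ is $\delta$-lc. Otherwise one of Propositions \ref{point}, \ref{curve} and \ref{surface} applies. The divisor $H$ can fail to be Cartier only in Proposition \ref{point}, where the volume is bounded, and only if $X$ is not klt.
\end{proof}

\section{ACC for lengths}

We can now deduce the result stated at the beginning.

\begin{proof}[Proof of Theorem \ref{acc}]
Suppose that $(X_i,\Delta_i)\in\F_3(I)$ is a sequence whose lengths $l_i$ are strictly increasing. Then $X_i\in\F_3$ and $l(X_i)\geq l_i\geq l_1$. Let $M$ and $H_i$ be given by Theorem \ref{main} with $\epsilon=l_1$. Whenever $H_i$ is Cartier, we replace it by an ample generator of the group of Cartier divisors modulo numerical equivalence.

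Write $-(K_{X_i}+\Delta_i)\equiv r_iH_i$, and let $C_i$ be a curve of minimal degree. Since $-K_{X_i}\cdot C_i\leq6$, the number $H_i\cdot C_i$ is a positive integer not exceeding $6M$. We may assume that it is constant. As $l_i=r_i\,H_i\cdot C_i$, the sequence $r_i$ is strictly increasing.

If $H_i$ is Cartier, then $r_i$ is the Fano index of $(X_i,\Delta_i)$. By Theorem \ref{HMX} this happens for only finitely many $i$. So we may assume that $(-K_{X_i})^3\leq M$ for all $i$. Then $H_i^3$ and $-K_{X_i}\cdot H_i^2$ are bounded positive integers, and we may assume that they are constant. It follows that
\[
\Delta_i\cdot H_i^2=-K_{X_i}\cdot H_i^2-r_iH_i^3
\]
is strictly decreasing. By Theorem \ref{main}(2), the left hand side is a finite sum of elements of $I$. Such sums satisfy the DCC, so this is a contradiction.
\end{proof}

Let $r(X)$ denote the Fano index of $X$. We always have $r(X)\leq l(X)$. For klt threefolds, Theorem \ref{main} gives a converse.

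\begin{corollary}\label{index}
For every $\epsilon>0$ there is $M$ such that every klt $X\in\F_3$ with $l(X)\geq\epsilon$ satisfies $r(X)\geq1/M$. In particular the integer $l(X)/r(X)$ is at most $6M$.
\end{corollary}

\begin{proof}
The divisor $H$ of Theorem \ref{main} is Cartier, and $-K_X\sim_\qq b^{-1}H$ with $b\leq M$.
\end{proof}

The bound on $l(X)/r(X)$ has to depend on $\epsilon$.

\begin{example}\label{weights}
Let $X=\pp(a_0,a_1,a_2,a_3)$, where $a_0<a_1<a_2<a_3$ are pairwise coprime. The Picard group is generated by $\oo_X(a_0a_1a_2a_3)$, and its smallest degree on a curve is $a_0a_1$. Hence $l(X)/r(X)=a_0a_1$ is unbounded.
\end{example}

The restriction to threefolds enters in two places. The divisors in Proposition \ref{approx} are surfaces, and the graphs in Propositions \ref{curve} and \ref{surface} are equidimensional over their bases. The statement of Corollary \ref{index}, however, makes sense in any dimension.

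\begin{question}
Fix $n$ and $\epsilon>0$. Is $r(X)$ bounded away from zero for all $X\in\F_n$ with $l(X)\geq\epsilon$?
\end{question}

By the first part of the proof of Theorem \ref{acc}, a positive answer would imply Conjecture \ref{conj} in dimension $n$.

\end{document}
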